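# A quasi-quadratic kernel for Multicut in Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that Multicut in Trees has a kernel with $O(k^2\log^2 k)$ vertices and requests. This improves the cubic kernel of Chen, Fan, Kanj, Liu and Zhang, and the exponent 2 is optimal for the size of a kernel unless $\mathrm{coNP}\subseteq\mathrm{NP/poly}$. With more logarithmic factors in the size, the number of vertices drops to $O(k^{3/2+\varepsilon})$. The proof imports the budgets that Crespelle, Pellerin and Thomassé introduced for cograph editing. We split the tree into zones such that a zone attached by $t$ edges is cut at most $t$ times, so that sunflower arguments need $t$ petals instead of $k+1$. Both kernels increase the parameter, and we do not know whether a linear number of vertices is possible.

## 1. Introduction

Cut problems ask for a few edges whose removal destroys prescribed connections in a graph. In Multicut, the connections are pairs of vertices, called requests, and all of them must be separated by deleting at most $k$ edges. The problem is already NP-hard on trees. Indeed, as Garg, Vazirani and Yannakakis [1] observed, on stars it is exactly Vertex Cover: the leaves play the role of the vertices and the requests that of the edges.

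This makes Multicut in Trees a natural test for parameterized preprocessing. Guo and Niedermeier [2] gave an $O^*(2^k)$ algorithm and a kernel of exponential size. The existence of a polynomial kernel was settled by Bousquet, Daligault, Thomassé and Yeo [3], who obtained $O(k^6)$ vertices and raised the question of improving this bound. Chen, Fan, Kanj, Liu and Zhang [4] reached $O(k^3)$ vertices in 2012, and to our knowledge this has not been improved since. In the other direction, the lower bound of Dell and van Melkebeek [5] for Vertex Cover excludes kernels with $O(k^{2-\varepsilon})$ bits, unless $\mathrm{coNP}\subseteq\mathrm{NP/poly}$. The right exponent for the size of a kernel was thus left open.

We prove that this exponent is 2, by giving a kernel with $O(k^2\log^2k)$ vertices and requests (Corollary 14). We also obtain, for every $\varepsilon>0$, a kernel with $O(k^{3/2+\varepsilon})$ vertices whose size is still quadratic up to logarithmic factors (Corollary 17).

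Our starting point is the work of Crespelle, Pellerin and Thomassé [6] on cograph editing. They show by an exchange argument that a large set which is a module up to $t$ edits has *budget* $t$: a minimum solution makes at most $t$ edits across its boundary. They then use this local bound in place of $k$ in a sunflower rule. For multicuts, the counterpart of such a set is a subtree which contains no request and is attached by $t$ edges. We partition the tree into such subtrees, with total budget $O(k)$. The resulting sunflower rules leave a quadratic number of requests at the pendant leaves, and this bound also holds locally in every rooted subtree. A lemma on descending paths, proved like the tree lemma of [6] by following the heaviest child, then controls the bent requests. The descending requests are replaced by integer inequalities.

The last step writes what remains as a Boolean circuit and translates it back into a multicut instance. Sheng and Xiao [7] recently used an encoding followed by such a translation to reduce the number of elements in $d$-Hitting Set. As in their work, the parameter increases, which the usual definition of a kernel allows but which does not happen in [3, 4]. Our budget lemma needs unit weights, so we say nothing about the weighted problem also raised in [3].

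## 2. Notations

An instance $(T,R,k)$ consists of a tree $T$, a set $R$ of paths of $T$ called *requests*, each with at least one edge, and an integer $k$. A set of edges *hits* a path if it contains one of its edges, and it is a *multicut* if it hits every request. The instance is *positive* if it has a multicut of size at most $k$. A *kernel* is a polynomial-time algorithm returning an equivalent instance whose size and parameter are bounded by a function of $k$. We assume that $R\neq\varnothing$ and $k\ge2$. Logarithms are in base 2.

We root $T$ at an arbitrary vertex $r$ and write $T[x,y]$ for the path between $x$ and $y$. The *top* of a path is its vertex closest to $r$. A path is *descending* if its top is one of its ends, and *bent* otherwise. An edge $e'\ne e$ is *above* $e$, and $e$ is *below* $e'$, if $e'$ lies between $e$ and the root. An edge is *below a vertex* $w$ if both its ends are in the subtree rooted at $w$.

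**Theorem 1** ([3]). *In polynomial time, one can transform $(T,R,k)$ into an equivalent instance with $O(k^6)$ vertices and parameter at most $k$.*

We apply this theorem first. If the parameter has decreased, we restore it by adding new leaf edges, each of which is a request. The only purpose of this step is to ensure that $T$ has $k^{O(1)}$ vertices.

## 3. Reduction rules

We begin with the standard greedy approximation (see [1, 2]).

**Lemma 2.** *In polynomial time, one can either conclude that the instance is negative or find a multicut $X$ with at most $2k$ edges.*

*Proof.* Start with $X=\varnothing$. While some request is not hit, pick such a request $P$ with deepest top, and add to $X$ the one or two edges of $P$ incident with its top. Suppose that a request $P'$ picked later shares an edge with $P$. Then the top of $P'$ is the top of $P$ or one of its ancestors, so $P'$ contains one of the edges added for $P$, a contradiction. The picked requests are therefore edge-disjoint, and the instance is negative if there are more than $k$ of them. ∎

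The *skeleton* $K$ is the smallest subtree containing $r$ and all the edges of $X$.

**Reduction rule 1** (skeleton rule). *Contract every edge with no end in $K$.*

Let $e$ be such an edge, and let $e'$ join $K$ to the component of $T-V(K)$ containing $e$. A request through $e$ contains an edge of $X$, hence it contains $e'$. So $e$ can be exchanged for $e'$ in any multicut, and the rule is safe.

The vertices outside $K$ are now leaves. We call them, and their edges, *pendant*. The *foot* $\mathrm{ft}(a)$ of a vertex $a$ is its neighbor if $a$ is pendant, and $a$ itself otherwise. A request is *outer* if it has a pendant end, and *inner* otherwise.

We *mark* the root, the ends of the edges of $X$, and the vertices with at least two children in $K$. The number $m$ of marked vertices is at most $6k$. Every unmarked vertex of $K$ has a parent and exactly one child in $K$. The marked vertices cut $K$ into $m-1$ descending paths, called *segments*. For $u\in V(K)$, let $\mu(u)\geq 1$ be the number of marked vertices in the subtree rooted at $u$.

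We partition $V(T)$ into *zones* of two kinds.

- A *hub* consists of a marked vertex and its pendant neighbors.
- A *strip* consists of the internal vertices of a segment of length at least two and their pendant neighbors.

Let $\delta(Z)$ be the set of edges leaving a zone $Z$, and let $t(Z)=|\delta(Z)|$. These edges belong to $K$, and $t(Z)=2$ for a strip.

**Lemma 3.** *The ends of every request lie in distinct zones. For every $u\in V(K)$, the zones meeting the subtree rooted at $u$ satisfy $\sum t(Z)\le4\mu(u)$.*

*Proof.* Zones are connected, and every request contains an edge of $X$, whose ends lie in distinct hubs. This gives the first statement.

Exactly $\mu(u)$ hubs meet the subtree, and at most $\mu(u)$ segments have their lower end in it. These segments include those of all the strips meeting the subtree and all those incident with these hubs. Each of them contributes at most 2 for its strip and at most 2 for its end hubs. ∎

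Let $Z$ and $Z'$ be distinct zones. The *gate* of $Z$ toward $Z'$ is the marked vertex of $Z$ if $Z$ is a hub, and the end of its segment on the side of $Z'$ if $Z$ is a strip. Let $g$ and $g'$ be the gates of $Z$ and $Z'$ toward each other. A path from $a\in Z$ to $b\in Z'$ consists of:

- the pendant edges of $a$ and $b$, when they exist;
- the two *arms* $T[\mathrm{ft}(a),g]$ and $T[g',\mathrm{ft}(b)]$;
- the *middle* $T[g,g']$.

The middle depends only on $Z$ and $Z'$. The arms in $Z$ of the paths toward $Z'$ are totally ordered by inclusion, and they have no edge if $Z$ is a hub.

From now on, $T$, $K$ and the zones are fixed. The remaining rules only replace requests by subpaths with ends in the same zones, so Lemma 3 stays true.

## 4. The sunflower rules: budgets and zones

A multicut is *canonical* if it has minimum size, subject to this the fewest pendant edges, and subject to this the smallest sum of depths of its edges. The next lemma is our counterpart of the budget lemma of [6].

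**Lemma 4.** *Let $S$ be a canonical multicut and $Z$ be a zone. At most $t(Z)$ edges of $S$ are incident with $Z$, and at most $t(Z)-1$ if one of them is pendant.*

*Proof.* Replace the edges of $S$ incident with $Z$ by $\delta(Z)$. A request containing a removed edge meets $Z$ and is not contained in $Z$, so it contains an edge of $\delta(Z)$. We therefore obtain a multicut. If the first bound fails, it is smaller than $S$. If the second fails, it is no larger and has fewer pendant edges. ∎

In particular, $S$ has at most two edges on each segment. Moreover, if $S$ contains an edge of the segment of a strip, then it contains no pendant edge of that strip.

The next rule is a form of the high-degree rule of Buss [8], with the budget in place of $k$.

**Reduction rule 2** (degree rule). *Let $Z$ be a zone, $t=t(Z)$ and $a\notin Z$. Suppose that $s>t$ requests join $a$ to $Z$. List their ends in $Z$ as $b_1,\dots,b_s$ by nondecreasing distance from $a$ to $\mathrm{ft}(b_i)$. Replace $T[a,b_t],\dots,T[a,b_s]$ by the single request $T[a,\mathrm{ft}(b_t)]$.*

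A request $P$ between $Z$ and $Z'$ is *late in $Z$* if at least $2\,t(Z)\,t(Z')$ requests between $Z$ and $Z'$ have their arm in $Z$ contained in that of $P$.

**Reduction rule 3** (pair rule). *If Rule 2 does not apply and an outer request $T[a,b]$ is late in both its zones, replace it by $T[\mathrm{ft}(a),\mathrm{ft}(b)]$.*

**Lemma 5.** *Rules 2 and 3 are safe.*

*Proof.* The new request is a subpath of every request it replaces. It is thus enough to show that it is hit by a canonical multicut $S$ of the old instance.

For Rule 2, $S$ has at most $t-1$ pendant edges in $Z$. So for some $i\le t$, it contains no pendant edge at $b_i$. It then hits $T[a,\mathrm{ft}(b_i)]$, which is contained in $T[a,\mathrm{ft}(b_t)]$.

For Rule 3, let $a\in Z$, $b\in Z'$, $t=t(Z)$ and $t'=t(Z')$. Suppose that $S$ misses $T[\mathrm{ft}(a),\mathrm{ft}(b)]$. Since Rule 2 does not apply, the pendant edges of $S$ hit at most
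$$(t-1)t'+(t'-1)t<2tt'$$
requests between $Z$ and $Z'$. As $T[a,b]$ is late in $Z$, some request $Q$ between these zones is hit by no pendant edge of $S$ and has its arm in $Z$ contained in that of $T[a,b]$. The set $S$ misses this arm and the middle, so it hits the arm of $Q$ in $Z'$. Hence $Z'$ is a strip and $S$ contains an edge of its segment. By Lemma 4, $S$ has no pendant edge in $Z'$. By symmetry it has none in $Z$. So $S$ misses $T[a,b]$, a contradiction. ∎

Both rules decrease the total length of the requests, so they can be applied exhaustively in polynomial time. We assume that this has been done.

**Lemma 6.** *For every $u\in V(K)$, at most $32\mu(u)^2$ outer requests are contained in the subtree rooted at $u$.*

*Proof.* Fix two zones $Z$ and $Z'$. Among the requests between them which are not late in $Z$, consider one with longest arm in $Z$. It shows that there are fewer than $2\,t(Z)\,t(Z')$ such requests. The same holds for $Z'$, so fewer than $4\,t(Z)\,t(Z')$ outer requests join $Z$ and $Z'$. By Lemma 3, the sum over all pairs of zones meeting the subtree is at most $2(4\mu(u))^2$. ∎

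Our kernel works as follows.

1. Apply Theorem 1, Lemma 2 and Rules 1 to 3.
2. Replace the bent inner requests by $O(k^2\log k)$ paths, and the descending inner requests by a condition on consecutive cut edges (Section 6).
3. Express this condition with integers, build a circuit which checks a solution, and turn the circuit into a star (Section 7).

## 5. The combinatorial lemma

For each vertex of $K$ with a child in $K$, select a child maximizing $\mu$. The edges leading to the selected children partition $V(K)$ into descending paths, which are the *heavy paths* of Sleator and Tarjan [9]. For a heavy path $\pi$, let $\mu(\pi)$ be the value of $\mu$ at its top. If this top has a parent $p$, then $p$ has at least two children in $K$. So $p$ is marked and $\mu(p)\ge2\mu(\pi)$.

**Lemma 7.** *The sum of $\min(\mu(\pi),\mu(\pi'))^2$ over all pairs of distinct heavy paths is at most $m^2(1+\log m)$.*

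*Proof.* We first show that at most $m/s$ heavy paths satisfy $\mu(\pi)\ge s$. On each of them, take the lowest vertex $u$ with $\mu(u)\ge s$. Every child of $u$ has $\mu<s$, since the selected one does. So none of these vertices is an ancestor of another. Their subtrees are disjoint, and each contains at least $s$ marked vertices.

Now charge each pair to its path with smaller $\mu$. The sum is at most
$$\sum_\pi \mu(\pi)^2\cdot\frac{m}{\mu(\pi)}=m\sum_\pi\mu(\pi).$$
On the way from a marked vertex to the root, $\mu$ at least doubles from the top of one heavy path to the next. So each marked vertex is counted at most $1+\log m$ times in $\sum_\pi\mu(\pi)$. ∎

## 6. The inner requests

Let $u\in V(K)$. If $T[u,r]$ contains a request, choose one whose top is deepest. Let $F(u)$ be its highest edge, and let $I(u)$ be the path going up from $u$ and ending with $F(u)$. Otherwise, $F(u)$ and $I(u)$ are undefined. For an edge $e$ of $K$ with upper end $u$, put $F(e)=F(u)$ and $I(e)=I(u)$. We use three immediate facts.

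- Every multicut hits $I(u)$.
- The edge $F(e)$ is above $e$.
- If $e$ is below $e'$ and $F(e')$ is defined, then $F(e)$ is defined and is equal to or below $F(e')$.

Let $S$ be a set of edges and $P$ be a descending inner request. Walk down $K$ from the lower end of $P$, and stop as soon as the current vertex is marked or its child edge in $K$ belongs to $S$. We call the vertex $y$ where we stop the *base* of $P$. No edge of $S$ lies between $y$ and $P$. Moreover, $I(y)$ is defined and is contained in the path from $y$ to the top of $P$.

An edge of $K$ is a *seed* in each of the following cases:

1. its upper end is marked;
2. its upper end is unmarked and is the top of an outer request;
3. it equals $F(v)$ for a marked vertex $v$.

The *chain* of a seed $e$ is the sequence $e,F(e),F(F(e)),\dots$, continued as long as it is defined.

**Lemma 8.** *Every edge of $K$ in a canonical multicut $S$ belongs to a chain.*

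*Proof.* We use induction from the deepest edges. Let $e\in S\cap E(K)$ have upper end $u$. We may assume that $u$ is unmarked, so it has a parent edge $e^+$. Since $S$ is canonical, $(S\setminus\{e\})\cup\{e^+\}$ is not a multicut. Hence some request $P$ avoids $e^+$ and is hit only by $e$. Its top is $u$.

If $P$ is outer, then $e$ is a seed. Otherwise $P$ is descending, because $u$ has only one child in $K$. Let $y$ be its base. The only edge of $S$ on $T[y,u]$ is $e$, and $S$ hits $I(y)$, so $F(y)=e$. If $y$ is marked, then $e$ is a seed. If not, $y$ is the upper end of a deeper edge $e'\in S\cap E(K)$, and $e=F(e')$. ∎

**Lemma 9.** *One can compute in polynomial time a set of at most $35m^2(1+\log m)$ paths of $K$, each with its ends in distinct zones, such that every canonical multicut hits all of them and every bent inner request contains one of them.*

*Proof.* Let $w$ be a marked vertex. An edge $e$ below $w$ is *$w$-final* if it belongs to a chain and $F(e)$ is undefined or is not below $w$. Each chain has at most one $w$-final edge.

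Let $S$ be a canonical multicut, let $x\in V(K)$ be a descendant of $w$, and suppose that $S$ hits $T[w,x]$. The highest edge $e$ of $S$ on this path is $w$-final. Indeed, it belongs to a chain by Lemma 8. If $F(e)$ were below $w$, then $I(e)$ would contain a higher edge of $S$ on $T[w,x]$.

Now let $T[x,y]$ be a bent inner request. Its top $w$ is marked. Let $\hat x$ be the lower end of the lowest $w$-final edge of $T[w,x]$, or $w$ if there is none, and define $\hat y$ likewise. By the previous paragraph, every canonical multicut hits the subpath $T[\hat x,\hat y]$. This subpath therefore has an edge, and it contains $w$, so its ends are in distinct zones.

Group the bent inner requests according to the pair of heavy paths containing their ends. Fix a pair $\pi,\pi'$ with $\mu(\pi)\le\mu(\pi')$, and name the ends so that $x\in\pi$ and $y\in\pi'$. There are two cases.

- The tops of $\pi$ and $\pi'$ are incomparable. Then $w$ is their lowest common ancestor.
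- The top of $\pi'$ is a proper ancestor of the top of $\pi$. Then $w$ is the lowest vertex of $\pi'$ which is an ancestor of the top of $\pi$.

In both cases, $w$ is the same for the whole group, and the top $c$ of $\pi$ is a proper descendant of $w$.

Write $\mu=\mu(c)$. We count the seeds whose lower end is in the subtree rooted at $c$. At most $\mu$ are of the first kind, one for each segment, and at most $\mu$ are of the third kind. Since the parent of $c$ is marked, each seed of the second kind comes from a different outer request contained in this subtree. By Lemma 6, there are at most $32\mu^2$ of them. So there are at most $34\mu^2$ such seeds in total.

A $w$-final edge whose lower end is on $\pi$ belongs to the chain of one of these seeds, so there are at most $34\mu^2$ such edges. If $\hat x$ is not the lower end of one of them, then it lies above $c$ and does not depend on $x$. Hence $\hat x$ takes at most $35\mu^2$ values in the group.

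All the vertices $\hat y$ of the group lie on one descending path from $w$. So the paths $T[\hat x,\hat y]$ with a given $\hat x$ are nested, and we keep only the shortest. Lemma 7 bounds the total over all groups. ∎

Let $\mathcal L$ consist of the outer requests, the paths of Lemma 9, and the paths $I(v)$ for the marked vertices $v$ where they are defined. It has $O(k^2\log k)$ paths, each with its ends in distinct zones. A set $S$ of edges is *closed* if it hits $I(e)$ for every $e\in S\cap E(K)$ such that $F(e)$ is defined.

**Theorem 10.** *Every canonical multicut is closed and hits all the paths of $\mathcal L$. Conversely, every closed set hitting all the paths of $\mathcal L$ is a multicut.*

*Proof.* The first statement follows from Lemma 9 and the fact that every multicut hits the paths $I(u)$.

For the converse, such a set $S$ hits the outer requests and the bent inner requests. Suppose that it misses a descending inner request, and let $y$ be the base of this request. Then $S$ misses $I(y)$. If $y$ is marked, then $I(y)\in\mathcal L$. Otherwise $I(y)=I(e)$ for an edge $e\in S\cap E(K)$. Both cases are contradictory. ∎

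## 7. The $k^2\log^2k$ kernel

The table of $F$ may be too large to keep. We replace it by coordinates in which $F$ behaves like a translation, in the spirit of Roberts' representation of proper interval graphs by unit intervals [10].

**Lemma 11.** *One can compute in polynomial time an integer $\Delta$ and integers $\mathrm{lo}(e)<\mathrm{hi}(e)$ for $e\in E(K)$, all of absolute value $k^{O(1)}$, such that:*

- (a) *if $e$ is below $e'$, then $\mathrm{hi}(e)<\mathrm{lo}(e')$;*
- (b) *if $F(e)$ is undefined, then $\mathrm{lo}(e)\ge0$;*
- (c) *if $F(e)$ is defined, then $\mathrm{hi}(e)<0$, $\ \mathrm{lo}(F(e))\le\mathrm{lo}(e)+\Delta$ and $\mathrm{hi}(e)+\Delta\le\mathrm{hi}(F(e))$.*

*Proof.* Consider the rooted forest on $E(K)$ in which the parent of $e$ is $F(e)$. Let $\lambda(e)$ be the depth of $e$ in this forest, the roots having depth 0. Run a depth-first search which visits the roots, and the children of each node, by nonincreasing depth in $K$. Let $\Delta=2|E(K)|$, and let $\mathrm{in}(e)<\mathrm{out}(e)$ be the entry and exit times of $e$, numbered from $0$ to $\Delta-1$. Put
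$$\mathrm{lo}(e)=\mathrm{in}(e)-\lambda(e)\Delta,\qquad \mathrm{hi}(e)=\mathrm{out}(e)-\lambda(e)\Delta .$$
Properties (b) and (c) hold because the time interval of a node is contained in that of its parent.

For (a), let $e$ be below $e'$. Whenever $F^i(e')$ is defined, $F^i(e)$ is defined and is equal to or below it. Hence $\lambda(e)\ge\lambda(e')$, and (a) is clear if the inequality is strict. Otherwise, take the largest $i\le\lambda(e)$ with $F^i(e)\ne F^i(e')$. These two edges are both roots or have the same parent, and $F^i(e)$ is deeper in $K$. It is visited first, so $\mathrm{out}(e)<\mathrm{in}(e')$. ∎

Let $\sigma$ be a segment with edges $e_1,\dots,e_p$ from bottom to top. An integer $z$ in $J(\sigma)=[\mathrm{lo}(e_1),\mathrm{hi}(e_p)]$ *names* the lowest edge $e_i$ such that $z\le\mathrm{hi}(e_i)$. By (a), the following hold.

- The integer $\mathrm{lo}(e_i)$ names $e_i$.
- The integers naming the edges of a subpath of $\sigma$ form an interval.
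- If $z$ names $e$, then $z>\mathrm{hi}(e')$ for every edge $e'$ of $K$ below $e$.

A *placement* chooses at most two integers of $J(\sigma)$ for every segment $\sigma$. It is *regular* if, for every negative integer $z$ chosen for a segment $\sigma$, some integer $z'$ chosen for $\sigma$ or for a segment above $\sigma$ satisfies $z<z'\le z+\Delta$.

**Lemma 12.** *The set of edges named by a regular placement is closed. Conversely, if $S$ is closed and has at most two edges on each segment, then the integers $\mathrm{lo}(e)$ for $e\in S\cap E(K)$ form a regular placement.*

*Proof.* Let $e$ be a named edge such that $F(e)$ is defined, and let $z$ be the largest chosen integer naming $e$. Then $z\le\mathrm{hi}(e)<0$. The integer $z'$ given by regularity names an edge $e'$ above $e$. If $e'$ were above $F(e)$, we would have
$$z'>\mathrm{hi}(F(e))\ge\mathrm{hi}(e)+\Delta\ge z+\Delta,$$
a contradiction. So $e'$ lies on $I(e)$.

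Conversely, let $e\in S\cap E(K)$ with $\mathrm{lo}(e)<0$. Then $F(e)$ is defined, and $S$ contains an edge $e'$ of $I(e)$. By (a) and (c),
$$\mathrm{lo}(e)<\mathrm{lo}(e')\le\mathrm{lo}(F(e))\le\mathrm{lo}(e)+\Delta.$$ ∎

A placement is described by $O(k\log k)$ bits, and a circuit with $O(k\log k)$ gates checks that it is a regular placement. Indeed, by (a), the integers chosen for the segments above $\sigma$ exceed all those of $J(\sigma)$. Only the smallest of them matters, and it is computed from the root downward with $O(\log k)$ gates per segment.

A *system* is a Boolean circuit of fan-in two, whose inputs count as gates, together with *side clauses*. A side clause is a disjunction of at most two literals on the gates. The system is *satisfiable* if some input makes the output and all side clauses true. The next lemma combines the classical reductions of [11] and [12].

**Lemma 13.** *A system with $p$ gates and $p'$ side clauses can be turned in polynomial time into an instance of Multicut in Trees which is positive if and only if the system is satisfiable. This instance has $O(p)$ vertices, $O(p+p')$ requests and parameter $O(p)$.*

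*Proof.* Take one variable per gate. Express the gates, the output and the side clauses with one literal by $q=O(p)$ clauses with three literals, repetitions being allowed. Build a graph as follows.

- Each variable gives an edge between its two literals.
- Each clause with three literals gives a triangle, whose vertices are joined to the corresponding literals.
- Each side clause with two distinct literals gives an edge between them.

A vertex cover of size $p+2q$ contains exactly one literal of each variable and two vertices of each triangle. Such a cover exists if and only if the clauses can be satisfied, the literals in the cover being the true ones. Output the star with one leaf for each vertex of this graph and one request for each edge, with parameter $p+2q$. ∎

**Corollary 14.** *Multicut in Trees has a kernel with $O(k^2\log^2k)$ vertices and requests, hence with $O(k^2\log^3k)$ bits. Unless $\mathrm{coNP}\subseteq\mathrm{NP/poly}$, it has no kernel with $O(k^{2-\varepsilon})$ bits for any $\varepsilon>0$.*

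*Proof.* The inputs of our circuit are a placement and one bit for each pendant edge lying on an outer request. There are $O(k^2)$ such edges by Lemma 6. Let $S$ consist of the named edges and of the pendant edges whose bit is set. The circuit checks three conditions.

1. The placement is regular.
2. The number of chosen integers plus the number of set bits is at most $k$.
3. The set $S$ hits every path of $\mathcal L$.

The first two take $O(k^2\log k)$ gates. For the third, we compute for each pair of marked vertices whether $S$ hits the path between them. Extending paths one segment at a time, this takes $O(k^2)$ gates. A path of $\mathcal L$ is then tested with the bit of its middle, at most two pendant bits, and at most four tests that a chosen integer names an edge of an arm. Each of the latter is a membership test in a fixed interval and takes $O(\log k)$ gates. The total is $O(k^2\log^2k)$.

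If the circuit accepts, then $S$ is a multicut of size at most $k$, by Lemma 12 and Theorem 10. If the instance is positive, then a canonical multicut gives an accepted input, by Lemma 4, Theorem 10 and Lemma 12. We conclude with Lemma 13.

For the lower bound, it is proved in [5] that, unless $\mathrm{coNP}\subseteq\mathrm{NP/poly}$, Vertex Cover cannot be reduced in polynomial time to instances of any problem with $O(k^{2-\varepsilon})$ bits. Vertex Cover is Multicut on stars with the same parameter. ∎

## 8. The $k^{3/2+\varepsilon}$ vertex kernel

In Lemma 13, side clauses cost requests but no vertices. We now move most of the test of $\mathcal L$ into side clauses. Part of the data will be copied into a few slots through an expander, as in the batch codes of Ishai, Kushilevitz, Ostrovsky and Sahai [13]. We use the following consequence of the construction of Guruswami, Umans and Vadhan.

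**Theorem 15** ([14]). *Fix $\alpha>0$. Given $h\le n$, one can construct in time polynomial in $n$ a bipartite graph with $n$ left vertices, left degree $D=\log^{O(1)}n$ and at most $D^2h^{1+\alpha}$ right vertices, in which every set $A$ of at most $h$ left vertices has at least $|A|$ neighbors.*

In this section, $0<\varepsilon\le1/2$ is fixed, and $\tilde O$ hides powers of $\log k$ which may depend on $\varepsilon$.

**Lemma 16.** *Let $\Gamma$ be a graph with $O(k^2\log k)$ edges whose vertices are integers of $O(\log k)$ bits, and let $q=O(k\log k)$. One can build in polynomial time a system with $O(k^{3/2+\varepsilon})$ gates and $\tilde O(k^2)$ side clauses with the following property. Some of its inputs describe $q$ intervals $[a_i,b_i)$ with $a_i\le b_i$, and the other inputs can be set so as to satisfy the system if and only if every edge of $\Gamma$ has an end in one of these intervals.*

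*Proof.* An integer is *covered* if it lies in one of the intervals. Given $Q=k^{O(1)}$ integers, a circuit with $\tilde O(q+Q)$ gates computes, for each of them, how many $a_i$ and how many $b_i$ are at most this integer. It sorts these integers together with the bounds by a sorting network [15], bounds first in case of a tie, takes running counts, and sorts back. The two counts tell whether the integer is covered.

Let $\beta=\lceil\sqrt k\rceil$. Scan the non-isolated vertices of $\Gamma$ in increasing order and group them into *blocks*, opening a new block whenever the degree sum of the current one would exceed $\beta$. Two consecutive blocks have degree sum more than $\beta$, so there are $\tilde O(k^{3/2})$ blocks. A block with at least two vertices is incident with at most $\beta$ edges.

A block $B$ is *split* if some bound $\gamma$ of an interval satisfies $\min B<\gamma\le\max B$. At most $2q$ blocks are split, and each of them has at least two vertices. A block which is not split is either entirely covered or entirely uncovered, and in the latter case we call it *free*. The circuit determines the split and the free blocks by applying the above computation to the minimum and maximum of every block.

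For every edge of $\Gamma$, with ends in blocks $B$ and $B'$, add a side clause saying that $B$ and $B'$ are not both free. This checks exactly the edges with no end in a split block.

For the other edges, apply Theorem 15 with $h=2q$ and $\alpha=\varepsilon/2$. The left vertices are the blocks with at least two vertices, with dummy vertices added if there are fewer than $2q$. Call the right vertices *slots*. Each slot has an input flag and input bits holding a list of $\beta$ pairs of integers. For every block $B$ and adjacent slot $s$, add an input $x_{B,s}$. Add side clauses saying that $x_{B,s}$ sets the flag of $s$, and that it forces each bit of $s$ to agree with the list of the edges incident with $B$, padded by repetition. The circuit checks that:

- every split block $B$ has some $x_{B,s}$ true;
- in every flagged slot, every pair contains a covered integer.

If the system is satisfied, then every edge incident with a split block appears in a flagged slot, so all the edges of $\Gamma$ have a covered end. Conversely, suppose that they all do. By Hall's theorem, the split blocks can be matched to distinct adjacent slots. Fill these slots, set their flags and the corresponding $x_{B,s}$, and leave the other flags and variables $x_{B,s}$ false. This satisfies the system.

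There are $\tilde O(k^{3/2})$ variables $x_{B,s}$, each in $\tilde O(\sqrt k)$ side clauses. The slots hold $\tilde O(k^{3/2+\varepsilon/2})$ integers. The claimed bounds follow. ∎

**Corollary 17.** *For every $\varepsilon>0$, Multicut in Trees has a kernel with $O(k^{3/2+\varepsilon})$ vertices and $\tilde O(k^2)$ requests.*

*Proof.* Take a centroid decomposition of the tree whose vertices are the marked vertices and whose edges are the segments. It is a family of subtrees, called *parts*, each with a *center*. Every marked vertex is in $O(\log k)$ parts, and any two marked vertices $g,g'$, possibly equal, lie in a part whose center is on $T[g,g']$.

A *sheet* is a triple $(Z,g,c)$, where $Z$ is a zone, $g$ is one of its at most two possible gates, and $c$ is the center of a part containing $g$. A *terminal* is a sheet together with a vertex $a\in Z$. A set $S$ *kills* this terminal if it hits $T[a,g]$ or $T[g,c]$.

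Consider a path of $\mathcal L$ with ends $a\in Z$ and $b\in Z'$ and gates $g$ and $g'$. Choose a center $c$ for $g,g'$ as above, and join the terminals $(Z,g,c,a)$ and $(Z',g',c,b)$ by an edge. This defines a graph $\Gamma$ with at most $|\mathcal L|$ edges. A set $S$ hits all the paths of $\mathcal L$ if and only if it kills an end of every edge of $\Gamma$.

Number the vertices of $T$, the pendant ones first. If $a$ is in a strip, let $\kappa(a)=\mathrm{hi}(e)$, where $e$ is the child edge of $\mathrm{ft}(a)$ in $K$. If $a$ is in a hub, let $\kappa(a)=0$. We encode a terminal by concatenating the number of its sheet, the value $\kappa(a)$ shifted to be nonnegative, and the number of $a$. This is an integer of $O(\log k)$ bits.

The inputs are a placement and, for every zone $Z$, $t(Z)$ optional registers. A used register holds a pair $(\kappa,j)$. If this pair encodes a vertex of $Z$, then the register selects the pendant edge of that vertex, and otherwise it selects nothing. The circuit checks that:

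- in every used register, $j$ is in the range of the pendant vertices;
- the placement is regular;
- the number of chosen integers plus the number of used registers is at most $k$.

Let $S$ consist of the named and the selected edges. In a sheet $(Z,g,c)$, the terminals killed by $S$ are the following.

- If $S$ hits $T[g,c]$, the whole sheet is killed.
- If $Z$ is a strip and $z$ is chosen for its segment, then $z$ kills the terminals with $\kappa(a)<z$ when $g$ is the upper end of the segment, and those with $\kappa(a)\ge z$ when $g$ is the lower end.
- Each used register of $Z$ kills the terminal that it encodes, if there is one.

So the killed terminals of the sheet are those lying in $t(Z)+3$ intervals, some of which may be empty. Each zone has $O(\log k)$ sheets, so Lemma 3 gives $q=O(k\log k)$ intervals in total. Their bounds are computed with $\tilde O(k)$ gates, the bits for the paths $T[g,c]$ being propagated from the center in each part. We feed these bounds to the system of Lemma 16.

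If the resulting system is satisfied, then $S$ is closed, hits all the paths of $\mathcal L$ and has size at most $k$. So the instance is positive by Theorem 10. Conversely, if the instance is positive, then a canonical multicut fits in the placement and the registers by Lemma 4, and it yields a satisfying input by Theorem 10 and Lemmas 12 and 16. The system has $O(k^{3/2+\varepsilon})$ gates and $\tilde O(k^2)$ side clauses, and Lemma 13 gives the kernel. ∎
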